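\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Ordered trajectories and an exact condition for Born's rule in two entangled Bohmian qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two entangled Bohmian qubits made of coherent states, for which simulations have suggested that the ratio of chaotic to ordered trajectories decides whether Born's rule is reached. We prove that open sets of initial positions give only quasi-periodic trajectories. For the standard parameters and an entanglement coefficient $c_2\le10^{-3}$ they carry more than $61\%$ of the Born distribution, and a proportion $1-O(c_2^2)$ as $c_2\to0$. For all frequency ratios outside a set of finite measure such open sets exist at every amount of entanglement, including the maximum. In all these cases neither the above ratio nor any finite list of initial averages guarantees Born's rule. Finally, for very weak entanglement we prove that the long-time pattern determines the initial density inside an explicit disc, given the density outside it. This yields a necessary and sufficient condition on the particles of that disc.
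\end{abstract}

\section{INTRODUCTION}

In Bohmian quantum mechanics \cite{bohm} every particle has a position, which is carried along by the wavefunction $\Psi$. For $m=\hbar=1$ the equation of motion is
\begin{equation}
\frac{dr}{dt}=\Im\Big(\frac{\nabla\Psi}{\Psi}\Big).
\end{equation}
Its solutions can be ordered or chaotic, and chaos is associated with approaches to the moving nodal points of $\Psi$ \cite{wp,ekc}. A distribution of particles that satisfies Born's rule (BR), $P=|\Psi|^2$, continues to do so. Whether other distributions approach it is a long-standing question \cite{val}.

Tzemos and Contopoulos have studied this question in a model of two entangled qubits. The present picture is the following:
\begin{itemize}
\item For commensurable frequencies the trajectories are periodic, owing to time reversal symmetry \cite{tce}.
\item For incommensurable frequencies the simulations show ordered and chaotic trajectories in partially entangled states, and only chaotic ones at maximum entanglement. The chaotic trajectories appear to be ergodic \cite{tc20,tc21}. Order was seen with equal coefficients for small amplitudes, where the system no longer represents two qubits \cite{tc22}.
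\item The main conclusion of \cite{tc21} is that a distribution comes close to BR if its ratio of chaotic to ordered trajectories is close to the Born ratio. Later papers point out, on numerical grounds, that the positions of the ordered trajectories also matter \cite{tc24,tcz}.
\end{itemize}
In other oscillator models ordered trajectories have been represented by perturbation series, and incomplete relaxation has been observed numerically \cite{ec,cde,acv}. Reversibility and invariant tori were used in \cite{blvw} for a time-periodic Bohmian flow. We know of no proof, however, that the entangled qubits with incommensurable frequencies have a set of ordered trajectories of positive measure, or of any proved criterion for BR in this case.

In the present work we give such proofs. The main result is that the single ratio of \cite{tc21} must be replaced by infinitely many conditions, which for very weak entanglement fix the initial density point by point. None of our theorems assumes anything about the chaotic trajectories.

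Section 2 contains the model and the definitions. We construct ordered trajectories for the parameters of \cite{tc21} in Section 3, and for arbitrary entanglement in Section 4. In Section 5 we show that the Born ratio does not suffice, and in Section 6 we find the exact condition. Section 7 lists our conclusions. The Appendix contains the iteration lemma used in Sections 3 and 4.

\section{THE MODEL}

The wavefunction of \cite{tc21} is
\begin{equation}
\Psi=c_1Y_R(x,t)Y_L(y,t)+c_2Y_L(x,t)Y_R(y,t),\qquad c_1^2+c_2^2=1,\quad 0\le c_2\le c_1 .
\end{equation}
Here $Y_R,Y_L$ are coherent states of amplitude $a_0$, starting from the right and left turning points of oscillators with frequencies $\omega=(\omega_1,\omega_2)=(\omega_x,\omega_y)$. We take $\omega_2/\omega_1$ irrational. The \emph{standard parameters} are $a_0=5/2$ and $\omega=(1,\sqrt3)$. We set
\begin{equation}
z=(\sqrt{\omega_1}\,x,\,-\sqrt{\omega_2}\,y),\quad A=\sqrt2a_0,\quad \epsilon=c_2/c_1,\quad\theta=\omega t,\quad\zeta_j=e^{-i\theta_j},
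\end{equation}
with $\theta\in\T^2=(\R/2\pi\mathbb Z)^2$. Thus $\epsilon=0$ is the product state and $\epsilon=1$ is maximum entanglement. Up to a constant and a phase independent of $z$,
\begin{equation}\label{psi}
\Psi=e^{-|z|^2/2-A^2(\cos^2\theta_1+\cos^2\theta_2)/2}\,(c_1e^{w}+c_2e^{-w}),\qquad w=A(\zeta_1z_1+\zeta_2z_2),
\end{equation}
and the equations of motion are
\begin{equation}\label{eom}
\dot z_j=\omega_jv_j,\qquad v_j(z,\theta)=A\,\Im\Big(\zeta_j\frac{1-q}{1+q}\Big),\qquad q=\epsilon e^{-2w}.
\end{equation}
The field $v$ is odd in $\theta$. Below, ``odd'' and ``even'' refer to $\theta\to-\theta$ unless stated otherwise. We write $|\cdot|$ for the Euclidean norm and $|\xi|_1=|\xi_1|+|\xi_2|$. Matrix norms are those induced by $|\cdot|_1$.

Let $B_t$ be the normalized density $|\Psi|^2$. Almost every trajectory exists for all times, and the flow carries $B_0$ to $B_t$ \cite{berndl}. Any initial density $P_0$ therefore evolves into a density $P_t$. Its \emph{final pattern} $\overline P$ is the weak limit of $T^{-1}\int_0^TP_t\,dt$ as $T\to\infty$, if the limit exists. The Born pattern $\overline B$ is the average of the normalized $|\Psi|^2$ over $\T^2$. As in \cite{tc21}, we say that \emph{BR is established} if $\overline P=\overline B$.

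We call a nonempty open set $O\subset\R^2$ an \emph{ordered domain} if the trajectory starting at any $z\in O$ has the form $Z(z,\omega t)$, where $Z$ is real analytic on $O\times\T^2$, even, and a diffeomorphism of $O$ onto its image for every $\theta$. These trajectories are quasi-periodic. Their deviation vectors are bounded above and away from zero, so their Lyapunov characteristic numbers vanish. By Weyl's equidistribution theorem, every finite signed measure $\mu$ with compact support in $O$ has a final pattern, given by
\begin{equation}\label{pattern}
\int\phi\,d\overline\mu=\int\!\!\int_{\T^2}\phi\big(Z(z,\theta)\big)\frac{d\theta}{4\pi^2}\,d\mu(z).
\end{equation}

\section{ORDERED TRAJECTORIES FOR WEAK ENTANGLEMENT}

At $t=0$ the main blob of $|\Psi|^2$ is centered at $z=(A,A)$. Let $D_R$ be the closed disc of radius $R$ around this point.

\begin{theorem}\label{t1}
Take the standard parameters.

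(a) If $c_2\le10^{-3}$, the disc $D_{0.98}$ lies in an ordered domain. Its Born probability exceeds $0.61$.

(b) If $0<\epsilon<10^{-4}$ and $R^2=2\ln(10^{-4}/\epsilon)$, the disc $D_R$ lies in an ordered domain. Its Born probability is at least $1-(10001\,c_2)^2$.
\end{theorem}

The value $c_2=10^{-3}$ is one of those simulated in \cite{tc21,tcz}. To reach it we first remove the whole perturbation of order $\epsilon$, which turns out to have no small divisors, and then apply the Appendix to the remainder.

\paragraph{The frame of the main blob.}
With $z_j=A\cos\theta_j+\xi_j$, Eq.~(\ref{eom}) becomes $\dot\xi=f(\xi,\theta)$, where
\begin{equation}\label{f}
f=\frac{g(\xi,\zeta)-g(\xi,\zeta^{-1})}{2i},\qquad g_j=-\frac{2A\omega_j\zeta_j\,q}{1+q},\qquad
q=\epsilon\, e^{-\sum_j[A^2(1+\zeta_j^2)+2A\zeta_j\xi_j]}
\end{equation}
and $\zeta^{-1}=(1/\zeta_1,1/\zeta_2)$. For real $\xi^0$ and any complex $\zeta$, completing the square gives
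\begin{equation}\label{modq}
|q(\xi^0,\zeta)|=\epsilon\,e^{|\xi^0|^2/2}\,e^{A^2(|\zeta|^2-2)}E(\zeta),\qquad
E(\zeta)=e^{-2\sum_j(A\Re\zeta_j+\xi^0_j/2)^2}\le1 .
\end{equation}
Let $K$ be the real disc $|\xi^0|\le1$ in case (a) and $|\xi^0|\le R$ in case (b). On $K$ we have $\epsilon e^{|\xi^0|^2/2}\le\epsilon_*$, with $\epsilon_*=1.65\times10^{-3}$ and $\epsilon_*=10^{-4}$ respectively.

Put $s=0.07$ and $Q=2.21\epsilon_*<3.65\times10^{-3}$. For $\xi^0\in K$ consider the complex domain
\begin{equation}\label{dom}
|\xi-\xi^0|_1\le0.072,\qquad|\zeta_j|\le e^s,\qquad|\zeta|^2\le2\cosh2s .
\end{equation}
Since $A^2=12.5$, we have $2Ae^s<7.584$ and $\exp(4A^2\sinh^2s+0.072\cdot2Ae^s)<2.21$. Hence $|q|\le QE$ on (\ref{dom}). Moreover $\partial g/\partial\xi_j=-2A\zeta_j\,g/(1+q)$, so that
\begin{equation}\label{g}
|g|_1\le20.8\,QE,\qquad\|D_\xi g\|\le7.62\,|g|_1 .
\end{equation}

\paragraph{Removal of the first order.}
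Let $\mathbf e=(1,-1)$, and let $T_s$ be the set of angles $\theta+i\sigma\mathbf e$ with $\theta$ real and $-s\le\sigma\le s$. On $T_s$ we have $|\zeta_{1}|=e^{\sigma}$ and $|\zeta_{2}|=e^{-\sigma}$, so both $\zeta$ and $\zeta^{-1}$ satisfy (\ref{dom}). We integrate $g$ in imaginary time, along $\zeta_j(\ell)=\zeta_je^{-\omega_j\ell}$:
\begin{equation}
U(\xi,\zeta)=\int_0^\infty g(\xi,\zeta(\ell))\,d\ell,\qquad u=\tfrac12\big[U(\xi,\zeta)+U(\xi,\zeta^{-1})\big].
\end{equation}
Then $\sum_j\omega_j\zeta_j\,\partial U/\partial\zeta_j=g$. Therefore $u$ is real for real arguments, even, and satisfies $\omega\cdot\partial_\theta u=f$.

To bound $u$ we use the variable $b=b_1+b_2$, where $b_j=|\zeta_j|-|\zeta_j(\ell)|$. We have $db=\sum_j\omega_j|\zeta_j(\ell)|\,d\ell$ and
\begin{equation}
|\zeta|^2-|\zeta(\ell)|^2=\sum_jb_j(2|\zeta_j|-b_j)\ge\max(2e^{-s}b-b^2,\;e^{-s}b).
\end{equation}
By (\ref{modq}), along the path $|q|\le Qe^{-20b}$ for $b\le0.26$, and $|q|\le Qe^{-11.6b}$ for all $b$. Consequently
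\begin{equation}
\int_0^\infty|g|_1\,d\ell\le\frac{2AQ}{1-Q}\Big(\frac1{20}+\frac{e^{-3.016}}{11.6}\Big)\le0.391\,Q .
\end{equation}
Thus $|u|_1\le0.391Q<0.0015$ and $\|Du\|\le2.98Q<0.011$.

The substitution $\xi=\xi'+u(\xi',\theta)$ gives $\dot\xi'=f_0(\xi',\theta)$, with the odd field
\begin{equation}
f_0=(I+Du)^{-1}\big[f(\xi'+u,\theta)-f(\xi',\theta)\big].
\end{equation}
For $|\xi'-\xi^0|_1\le r=0.07$ and $\theta\in T_s$, Eq.~(\ref{g}) yields
\begin{equation}\label{f0}
|f_0|_1\le62.7\,Q^2\,\frac{E(\zeta)+E(\zeta^{-1})}2 ,
\end{equation}
because $7.62\times20.8\times0.391/0.989<62.7$.

The norm (\ref{norm}) of the Appendix is a quadratic mean over the angles. In case (b) we simply use $E\le1$ and find $\|f_0\|_{r,s}\le3.07\times10^{-6}$.

In case (a) we use the fact that $E$ is small except near the collisions of the blobs. The variable $X=A\Re\zeta_j$ has the density $\pi^{-1}(A^2|\zeta_j|^2-X^2)^{-1/2}$, which is below $0.114$ for $|X|\le1.75$. Since $|\xi_j^0/2|\le1/2$, the mean of $e^{-4(X+\xi_j^0/2)^2}$ is at most $0.114\sqrt\pi/2+e^{-6.25}<0.103$. Now $E^2$ is a product of two such independent factors, so the quadratic mean of $E$ is below $0.103$. Hence $\|f_0\|_{r,s}\le8.61\times10^{-5}$.

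\paragraph{The small divisors.}
Let $\Delta=k_1+\sqrt3k_2$, with $k\in\mathbb Z^2\setminus\{0\}$ and $|\Delta|<1$. We may assume $k_1>0>k_2$. With $m=k_1-k_2$,
\begin{equation}
k_1^2-3k_2^2=\Delta\,\big[(3-\sqrt3)m-(2-\sqrt3)\Delta\big].
\end{equation}
This integer has the sign of $\Delta$, and reduction modulo 3 shows that it is not $-1$. For either sign we obtain $(3-\sqrt3)\,m|\Delta|\ge1$. Therefore the condition (\ref{dio}) holds with $\tau=1$ and $\gamma=0.78$.

\paragraph{The ordered disc.}
We apply the Lemma of the Appendix to $f_0$, with $\delta=d=0.034$. Then $\kappa\le1908\|f_0\|_{r,s}$, which gives
\begin{equation}\label{kappa}
\text{(a)}\quad\kappa<1/6,\ \ \lambda<0.96;\qquad\qquad\text{(b)}\quad\kappa<0.006,\ \ \lambda<0.025 .
\end{equation}
The Lemma provides a map $h$. With $H=(\id+u)\circ h$, the curves
\begin{equation}\label{traj}
z_j(t)=A\cos\omega_jt+H_j(\xi,\omega t)
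\end{equation}
are Bohmian trajectories for all $\xi$ at $|\cdot|_1$-distance less than $0.002$ from $K$. Furthermore $|H-\xi|_1\le0.391Q+2\kappa d$, which is below $0.013$ in case (a) and below $0.0005$ in case (b). By Brouwer's theorem the image of $H(\cdot,0)$ contains the disc $|\xi|\le0.98$ in case (a) and the disc $K$ in case (b). This image, shifted by $(A,A)$, is the required ordered domain.

Finally, $\Psi_0$ is a combination with coefficients $c_1,c_2$ of two positive normalized Gaussians, and its norm is at least 1. By the triangle inequality the Born probability outside $D_R$ is at most $(c_1e^{-R^2/2}+c_2)^2$. This is below $0.39$ in case (a) and equals $(10001c_2)^2$ in case (b), which proves Theorem~\ref{t1}.

\section{ORDERED TRAJECTORIES FOR ARBITRARY ENTANGLEMENT}

We now drop the restriction on $c_2$ and vary the ratio $\nu=\omega_2/\omega_1$.

\begin{theorem}\label{t2}
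For every $a_0>0$ there is a number $\nu_0\ge3$ with the following property. If
\begin{equation}\label{nu}
\nu\ge\nu_0\quad\text{and}\quad\mathrm{dist}(n\nu,\mathbb Z)\ge(n\nu)^{-2}\quad\text{for }n=1,2,\dots,
\end{equation}
then the model has an ordered domain for every $c_2\in[0,\sqrt2/2]$.
\end{theorem}

The second condition removes from an interval $[N,N+1]$ a set of measure at most $\sum_n2(nN)^{-2}=\pi^2/(3N^2)$. Therefore all the excluded ratios together have finite Lebesgue measure. E.g.\ $\nu=\sqrt N$ is allowed for every large integer $N$ that is not a square, since then $\mathrm{dist}(n\nu,\mathbb Z)\ge1/(2n\nu+1)$.

For the proof we rescale time so that $\omega=(1,\nu)$. The main task is to find a motion that never meets a nodal point.

\paragraph{The median avoids the nodal points.}
For fixed $z_1,\theta_1$ the wavefunction solves the Schr\"odinger equation of a one-dimensional oscillator with time $\theta_2$. Its density is proportional to
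\begin{equation}\label{cond}
e^{-z_2^2}\,\big|e^{A\zeta_2z_2}+\eta\,e^{-A\zeta_2z_2}\big|^2,\qquad\eta=\epsilon\,e^{-2A\zeta_1z_1}.
\end{equation}
Let $F(z,\theta)\in(0,1)$ be the normalized integral of this density from $-\infty$ to $z_2$. It is real analytic, even, and strictly increasing in $z_2$. The one-dimensional continuity equation gives
\begin{equation}\label{cont}
\partial_{\theta_2}F+v_2\,\partial_{z_2}F=0 .
\end{equation}
This is the familiar conservation of cumulative probability in one dimension (see \cite{aes} for its use in an adiabatic limit).

Suppose that the density (\ref{cond}) vanishes at $z_2=z_N$. Then $\eta=-e^{2A\zeta_2z_N}$, and the density is proportional to
\begin{equation}
e^{-z_2^2}\,\big|\sinh\big(A\zeta_2(z_2-z_N)\big)\big|^2 .
\end{equation}
The second factor is symmetric about $z_N$. If $z_N\ne0$, the Gaussian gives strictly more weight to the side containing the origin, so $F\ne1/2$ at $z_N$. If $z_N=0$, then $\eta=-1$. Hence \emph{the median $F=1/2$ is never a nodal point unless $\eta=-1$.}

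\paragraph{The averaged motion.}
Away from the nodal points $S=(z_1,F)$ are analytic coordinates. By (\ref{cont}) the large factor $\nu$ drops out of their equations:
\begin{equation}
\dot S=W(S,\theta),\qquad W=(v_1,\;\partial_{\theta_1}F+v_1\partial_{z_1}F).
\end{equation}
The field $W$ is odd and independent of $\nu$. Its mean $\widetilde W(S,\theta_1)$ over $\theta_2$ is analytic near every point with $F=1/2$ and $\eta\ne-1$.

The substitution $(z_2,\theta_2)\to(-z_2,\theta_2+\pi)$ preserves $|\Psi|^2$ and $v_1$ and changes $F$ into $1-F$. It therefore reverses $W_2$, so $\widetilde W_2=0$ at $F=1/2$. On this invariant line the averaged equation is
\begin{equation}\label{slow}
\frac{dz_1}{d\theta_1}=A\,\Im\big(\zeta_1G(\eta)\big),\qquad G(\eta)=\frac1{2\pi}\int_0^{2\pi}\frac{1-q}{1+q}\bigg|_{F=1/2}d\theta_2 ,
\end{equation}
where $G$ is real analytic for $\eta\neq-1$.

For real $\eta\in[0,1)$ the value $G(\eta)$ is real, by the symmetry $\theta_2\to-\theta_2$. It is also positive. In fact the part of (\ref{cond}) that is odd in $z_2$ equals $e^{-z_2^2}(1-\eta^2)\sinh(2Az_2\cos\theta_2)$. Thus $z_2\cos\theta_2\ge0$ at the median, so $|q|\le\eta<1$ and the integrand has positive real part.

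Take the solution of (\ref{slow}) with $z_1(\pi/2)=0$.
\begin{itemize}
\item If $\epsilon<1$, its derivative at any zero in $(0,\pi)$ is $-AG(\epsilon)\sin\theta_1<0$. Hence it has no other zero there, and $z_1\cos\theta_1\ge0$. It follows that $|\eta|\le\epsilon<1$. The right side of (\ref{slow}) is then bounded, and the solution extends to $[0,\pi]$.
\item If $\epsilon=1$, the solution is $z_1\equiv0$, because for $\eta=1$ the median is $z_2=0$ and $G(1)=0$.
\end{itemize}
In both cases $\eta\ne-1$ throughout, and the solution extends by reflection to $[-\pi,\pi]$.

Let $\xi^0=(z_1(0),1/2)$. For $\xi$ near $\xi^0$, the solution $\Phi(\xi,\theta_1)$ of $dS/d\theta_1=\widetilde W$ with $\Phi(\xi,0)=\xi$ also exists on $[-\pi,\pi]$. Since $\widetilde W$ is odd, uniqueness implies that $\Phi$ is even. Thus $\Phi(\xi,-\pi)=\Phi(\xi,\pi)$, and \emph{all} these solutions are $2\pi$-periodic.

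\paragraph{The exact motion.}
Let $V$ be the solution of $\partial_{\theta_2}V=W-\widetilde W$ with zero mean over $\theta_2$. It is even. For large $\nu$ the even change of variables $S=\Phi(\xi,\theta_1)+V(\Phi,\theta)/\nu$ is a diffeomorphism on a fixed neighborhood of $\xi^0$, and it gives
\begin{equation}
\dot\xi=(D\Phi)^{-1}\Big(I+\frac{DV}\nu\Big)^{-1}\Big[W\Big(\Phi+\frac V\nu,\theta\Big)-W(\Phi,\theta)-\frac{DV\,\widetilde W+\partial_{\theta_1}V}\nu\Big].
\end{equation}
The right side is odd. It is holomorphic and bounded by $C/\nu$ on a complex neighborhood of $\{\xi^0\}\times\T^2$ that does not depend on $\nu$. All the functions involved are also analytic in $\epsilon$, so the same neighborhood and the same $C$ serve for all nearby values of $\epsilon$. Finitely many such choices cover $0\le\epsilon\le1$.

If $k\neq0$ and $|k\cdot\omega|<1$, then $k_2\ne0$ and $|k_1-k_2|\ge(1+\nu)|k_2|-1\ge\nu|k_2|$. Therefore (\ref{nu}) implies (\ref{dio}) with $\tau=2$ and $\gamma=1$. The Lemma of the Appendix now applies with $K=\{\xi^0\}$ and $\kappa=O(1/\nu)$, once $\nu$ exceeds a bound $\nu_0$ independent of $\epsilon$. Composing its map $h$ with the above changes of variables, we obtain an ordered domain. This proves Theorem~\ref{t2}.

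\section{DISTRIBUTIONS WITH THE BORN RATIO OF CHAOTIC TO ORDERED TRAJECTORIES}

The proportion of chaotic trajectories is the initial average of one function, the indicator of the chaotic set. We now show that no finite number of such averages is enough.

\begin{theorem}\label{t3}
Let $O$ be an ordered domain and let $J_1,\dots,J_N$ be any functions integrable with respect to $B_0$. There is a probability density $P_0$, equal to $B_0$ outside $O$ and with $\int J_iP_0=\int J_iB_0$ for all $i$, whose final pattern exists and differs from $\overline B$. In particular, $P_0$ has exactly the Born ratio of chaotic to ordered trajectories.
\end{theorem}

To prove this, consider the continuous function $M(z)=\max_\theta Z_1(z,\theta)$. Every map $Z(\cdot,\theta)$ is open, so $M$ has no local maximum and takes infinitely many values. Choose $N+2$ small closed discs in $O$ on which the ranges of $M$ are disjoint, and let $\mu_j$ be the restriction of $B_0$ to the $j$th disc.

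By (\ref{pattern}), the largest value of $z_1$ on the support of $\overline\mu_j$ is the maximum of $M$ on that disc. These values are distinct, so the patterns $\overline\mu_j$ are linearly independent. Some nonzero combination $\mu=\sum\beta_j\mu_j$, with $|\beta_j|<1$, satisfies the $N+1$ homogeneous equations $\int d\mu=\int J_i\,d\mu=0$. Then $P_0=B_0+\mu$ has the required properties, since $\overline P-\overline B=\overline\mu\ne0$.

The discrepancy can be large. E.g.\ take the standard parameters and $c_2\le10^{-3}$. With $\xi=z-(A,A)$, set
\begin{equation}
P_0=B_0+\frac{0.99}\pi\,\mathrm{sgn}(\xi_1)\,e^{-|\xi|^2}\quad\text{in }D_{0.98},\qquad P_0=B_0\quad\text{elsewhere}.
\end{equation}
This is a probability density. It has the same chaotic trajectories as $B_0$ and the same population in each blob. By (\ref{traj}), the time average of $x=z_1$ along a trajectory from this disc differs from its initial $\xi_1$ by at most $0.026$. The Born pattern is symmetric in $x$, whereas the centroid of $\overline P$ satisfies
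\begin{equation}
\overline x\ \ge\ \frac{3.96}\pi\int_0^{0.98}\rho^2e^{-\rho^2}d\rho-0.026\,(1-e^{-0.9604})\ >\ 0.21 .
\end{equation}
The pattern is therefore displaced by more than four cells of the grid used in \cite{tc21}. This does not conflict with the simulations that support the ratio criterion there, since they keep the ordered trajectories at their Born positions.

\section{THE EXACT CONDITION FOR BORN'S RULE}

For the stronger, instantaneous form of relaxation the condition is easy to find: \emph{if $P_t-B_t\to0$ weakly, then $P_0=B_0$ almost everywhere in every ordered domain $O$.} In fact, choose $t_n\to\infty$ with $\omega t_n\to0$ on $\T^2$, and a continuous $\phi$ with compact support in $O$. The maps $Z(\cdot,\omega t_n)$ tend to the identity uniformly on a compact neighborhood of this support, and eventually the image of that neighborhood covers the support. Since trajectories do not cross, $\int\phi P_{t_n}\to\int\phi P_0$. The same holds for $B_{t_n}$, and the claim follows.

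For final patterns the problem is harder, because different trajectories cover overlapping regions and their contributions might cancel. The next theorem excludes this.

\begin{theorem}\label{t4}
Take the standard parameters, $0<\epsilon<10^{-4}$, and the disc $D_R$ of Theorem~\ref{t1}(b). Every nonzero finite signed measure $\mu$ on $D_R$ has $\overline\mu\ne0$. Consequently:

(i) However $P_0$ is prescribed outside $D_R$, at most one density inside $D_R$ establishes BR.

(ii) Suppose that the parts of $P_0$ and $B_0$ outside $D_R$ have the same final pattern. Then BR is established if and only if $P_0=B_0$ almost everywhere in $D_R$.
\end{theorem}

Statements (i) and (ii) follow from the first assertion by linearity. The assumption of (ii) holds if $P_0=B_0$ outside the disc. If the chaotic trajectories are ergodic, as found numerically in \cite{tc21}, it also holds after any redistribution among them.

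\paragraph{The corner of an ordered trajectory.}
Let $\mathbf n=(1,1)$. We first show that, throughout the ordered domain of Section 3,
\begin{equation}\label{corner}
\mathbf n\cdot Z(z,\theta)\le\mathbf n\cdot z-\tfrac12\min(|\theta|^2,1),\qquad\theta\in[-\pi,\pi]^2 .
\end{equation}
Write $\theta=\sigma\mathbf e+t\omega$, so that $|\sigma|\le0.74|\theta|$ and $|t|\le0.52|\theta|$.

By the Schwarz lemma, an even holomorphic function of $\sigma$ that is bounded by $C$ in the strip $|\Im\sigma|\le b$ differs from its value at $0$ by at most $2C\sigma^2/b^2$ for real $\sigma$. We apply this to $u$ and to the functions $u_n$ of the Appendix. By (\ref{kappa}) the product of the Lipschitz constants of all the maps composing $H$ is below $1.01$. Hence
\begin{equation}
|H(\xi,\sigma\mathbf e)-H(\xi,0)|_1\le1.01\Big[\frac{0.782\,Q}{s^2}+\frac{2\kappa d}{\delta^2}\sum_{n\ge0}(2\lambda)^n\Big]\sigma^2\le0.42\,\sigma^2 .
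\end{equation}

The conditions (\ref{dom}) on $\zeta$ also hold for $|\Im\theta_j|\le0.0048$, where (\ref{g}) gives $|f|_1\le0.0046$. Since $f$ vanishes at $\theta=0$, the Schwarz lemma gives $|f|_1\le0.96\max_j|\theta_j|$ for real angles. Integrating $\omega\cdot\partial_\theta H=f(H,\theta)$ from $\sigma\mathbf e$ to $\theta$, we find $|H(\xi,\theta)-H(\xi,\sigma\mathbf e)|_1\le0.5|\theta|^2$.

Together with $|H-\xi|_1<0.0005$, these bounds give $|H(\xi,\theta)-H(\xi,0)|_1\le\min(|\theta|^2,1)$. On the other hand $A\sum_j(1-\cos\theta_j)\ge\frac32\min(|\theta|^2,1)$. Therefore (\ref{corner}) follows from (\ref{traj}).

\paragraph{Absence of cancellations.}
We follow the method used for support theorems of analytic Radon transforms \cite{bq,fsu}. Put
\begin{equation}
\psi(z;y,p)=ip\cdot(z-y)+\tfrac12\sum_j(z_j-y_j)^2,\qquad y,p\in\R^2,
\end{equation}
and let $\Lambda\to+\infty$. We need three known facts, in which $c$ denotes a positive constant.
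\begin{enumerate}
\item Let $\Gamma(\theta,\alpha)$ be holomorphic near $(0,\alpha_0)$, with a nondegenerate critical point at $\theta=0$ for every $\alpha$. Suppose that $\Gamma(0,\alpha_0)=0$ and that $\Re\Gamma(\theta,\alpha_0)>0$ for real $\theta\ne0$. Then the integral of $e^{-\Lambda\Gamma}$ over a small real disc around $\theta=0$ equals $\Lambda^{-1}a(\alpha,\Lambda)e^{-\Lambda\Gamma(0,\alpha)}+O(e^{-c\Lambda})$, uniformly for $\alpha$ near $\alpha_0$. Here $a$ is a classical analytic symbol that is elliptic, i.e.\ has a nonzero leading term \cite[Theorem 2.8 and Remark 2.10]{sj}.
\item Let $a(z,y,p,\Lambda)$ be such a symbol near $(z^*,z^*,\mathbf n)$, and let $\chi$ be a smooth cutoff of small support, equal to 1 near $z^*$. If $\int e^{-\Lambda\psi}a\chi\,d\mu=O(e^{-c\Lambda})$ uniformly for $(y,p)$ near $(z^*,\mathbf n)$, then $(z^*,\mathbf n)$ is not in the analytic wave front set of $\mu$ \cite[Definition 6.1 and Proposition 6.2]{sj}. The usual definitions of this set are equivalent \cite{bony}.
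\item If $\mathbf n\cdot z$ attains its maximum over the support of $\mu$ at $z^*$, then $(z^*,\pm\mathbf n)$ belong to the analytic wave front set of $\mu$ \cite[Theorem 8.5.6]{hor}.
\end{enumerate}

Suppose that $\mu\ne0$ and $\overline\mu=0$, and choose $z^*$ as in fact 3. By (\ref{pattern}),
\begin{equation}\label{zero}
\int\!\!\int_{\T^2}e^{-\Lambda\psi(Z(z,\theta);y,p)}\,d\theta\,d\mu(z)=0 .
\end{equation}
By (\ref{corner}), the only solution of $Z(z,\theta)=z^*$ with $z$ in the support of $\mu$ is $(z^*,0)$. For $y$ near $z^*$ we may therefore insert a cutoff $\chi(z)$ and restrict $\theta$ to a small disc, with an exponentially small error.

Take $\Gamma=\psi(Z(z,\theta);y,p)$, $\alpha=(z,y,p)$ and $\alpha_0=(z^*,z^*,\mathbf n)$. Since $Z$ is even, $\theta=0$ is always a critical point, with critical value $\psi(z;y,p)$. At $\alpha_0$ its Hessian is $i$ times the Hessian of $\mathbf n\cdot Z$, which is negative definite by (\ref{corner}). Also $\Re\Gamma=\frac12|Z(z^*,\theta)-z^*|^2>0$ for $\theta\neq0$.

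Fact 1 now turns (\ref{zero}) into the hypothesis of fact 2, whose conclusion contradicts fact 3. This proves Theorem~\ref{t4}.

\section{Conclusions}

We have studied analytically the ordered trajectories of two entangled Bohmian qubits and their effect on Born's rule. We proved the following:
\begin{enumerate}
\item For the standard parameters and $c_2\le10^{-3}$, a whole disc around the center of the main blob consists of quasi-periodic trajectories, with no chaotic gaps. The Born proportion of chaotic trajectories is below $39\%$, and it is $O(c_2^2)$ as $c_2\to0$.
\item For every amplitude, and for all frequency ratios outside a set of finite measure, ordered domains exist at every amount of entanglement. Maximum entanglement alone therefore implies neither complete chaos nor Born's rule.
\item Whenever an ordered domain exists, the Born ratio of chaotic to ordered trajectories does not ensure Born's rule, even together with any finite number of other initial averages.
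\item For the standard parameters and $0<c_2/c_1<10^{-4}$, the final pattern and the density outside the ordered disc determine the density inside it. If the exterior gives its Born contribution, Born's rule is established exactly when it holds in the disc from the start.
\end{enumerate}
We have not proved the existence or the ergodicity of chaotic trajectories. We have not estimated $\nu_0$ either, and for $\omega_y/\omega_x=\sqrt3$ with $c_2>10^{-3}$ the evidence remains numerical.

\section{Appendix}

The following lemma is a special case of KAM theory for reversible systems \cite{moser,sev}, and the summation of the small divisors follows R\"ussmann \cite{russ}. We give the proof because Section 3 needs explicit constants in a particular norm.

Let $\omega_1,\omega_2>0$ and $\tau\in\{1,2\}$, and assume that
\begin{equation}\label{dio}
|k\cdot\omega|\ge\frac\gamma{\max(1,|m|)^\tau},\qquad m=k_1-k_2,\qquad k\in\mathbb Z^2\setminus\{0\}.
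\end{equation}
Let $K\subset\R^2$ be compact and convex, let $K_r$ be its closed complex $r$-neighborhood in the norm $|\cdot|_1$, and let $T_s$ be as in Section 3. Let $f_0$ be holomorphic near $K_r\times T_s$, real for real arguments, and odd. We define
\begin{equation}\label{norm}
\|f_0\|_{r,s}^2=\sup_{\xi^0\in K}\ \sup_{-s\le\sigma\le s}\ \int_{\T^2}\ \sup_{|\xi-\xi^0|_1\le r}|f_0(\xi,\theta+i\sigma\mathbf e)|_1^2\ \frac{d\theta}{4\pi^2}.
\end{equation}

\noindent\textbf{Lemma.} \emph{Let $0<2\delta<s\le0.07$ and $0<2d<r$, and suppose that}
\begin{equation}
\kappa=\frac{1.72\,\tau\,\|f_0\|_{r,s}}{\gamma\,\delta^\tau d}<1,\qquad\lambda=\frac{2^{\tau+1}\kappa}{(1-\kappa)^2}<1 .
\end{equation}
\emph{Then there is a real analytic, even map $h(\xi,\theta)$, defined for real $\xi$ in the interior of $K_{r-2d}$, such that $\omega\cdot\partial_\theta h=f_0(h,\theta)$. Each $h(\cdot,\theta)$ is a diffeomorphism onto its image, and $|h-\xi|_1\le2\kappa d$. Moreover $h=\lim(\id+u_0)\circ\dots\circ(\id+u_n)$, where the $u_n$ are even and holomorphic, with $|u_n|_1\le\kappa\lambda^n2^{-n}d$ and $\|Du_n\|\le\kappa\lambda^n$ for $\theta\in T_{2^{-n}\delta}$.}

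\medskip
\noindent\emph{Proof.} The numbers $k\cdot\omega$ with $0\le m\le x$ include $0$, and by (\ref{dio}) they are at least $\gamma/\max(1,x)^\tau$ apart. The inverse squares of the nonzero ones therefore sum to at most $\pi^2\max(1,x)^{2\tau}/(3\gamma^2)$. Integrating this bound against $2be^{-2bx}dx$, we find for $0<b\le0.14$
\begin{equation}\label{sum}
\sum_{m\ge0,\ k\ne0}\frac{e^{-2bm}}{(k\cdot\omega)^2}\le\frac{\pi^2}{3\gamma^2}\Big(2b+\frac{(2\tau)!}{(2b)^{2\tau}}\Big)\le\Big(\frac{1.29\,\tau}{\gamma b^\tau}\Big)^2 .
\end{equation}

Put $\delta_n=2^{-n}\delta$, $d_n=2^{-n}d$, $s_n=s-2\delta+2\delta_n$ and $r_n=r-2d+2d_n$. Suppose that an odd field $f_n$ is given near $K_{r_n}\times T_{s_n}$, and let $\|f_n\|$ be its norm there. Its mean over $\theta$ vanishes for every $\xi$. Hence $\omega\cdot\partial_\theta u_n=f_n$ has the even holomorphic solution
\begin{equation}
u_n=\sum_{k\ne0}\frac{\hat f_{n,k}(\xi)}{i\,k\cdot\omega}\,e^{ik\cdot\theta}.
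\end{equation}

Apply to $f_n$ any linear functional of norm one. By Parseval's identity at $\sigma=\mp s_n$, the resulting coefficients satisfy $\sum_k|\hat f_{n,k}|^2e^{\pm2s_nm}\le\|f_n\|^2$. We use the Cauchy--Schwarz inequality and (\ref{sum}) separately for $m\ge0$ and $m<0$. For $\xi\in K_{r_n}$ and $|\sigma|\le s_{n+1}=s_n-\delta_n$ this gives
\begin{equation}
|u_n|_1\le\frac{1.29\,\tau\|f_n\|}\gamma\Big[\frac1{(s_n+\sigma)^\tau}+\frac1{(s_n-\sigma)^\tau}\Big]\le\frac{1.72\,\tau\|f_n\|}{\gamma\,\delta_n^\tau}\equiv\kappa_nd_n ,
\end{equation}
where the second inequality uses convexity in $\sigma$ and $s_n\ge2\delta_n$. Note that $\kappa_0=\kappa$.

Assume $\kappa_n\le\kappa$. Cauchy's estimate gives $\|Du_n\|\le\kappa_n$ on $K_{r_{n+1}}$, and $\id+u_n$ maps this set into $K_{r_n}$. This change of variables transforms $f_n$ into the odd field
\begin{equation}
f_{n+1}=(I+Du_n)^{-1}\big[f_n(\xi+u_n,\theta)-f_n(\xi,\theta)\big].
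\end{equation}
Applying Cauchy's estimate to $f_n$ at distance $(1-\kappa_n)d_n$, we get for each $\xi^0\in K$ and each $\theta\in T_{s_{n+1}}$
\begin{equation}\label{step}
\sup_{|\xi-\xi^0|_1\le r_{n+1}}|f_{n+1}|_1\le\frac{\kappa_n}{(1-\kappa_n)^2}\ \sup_{|\xi-\xi^0|_1\le r_n}|f_n|_1 .
\end{equation}
The same inequality then holds for the norms. Thus $\kappa_{n+1}\le2^{\tau+1}\kappa_n^2/(1-\kappa_n)^2\le\lambda\kappa_n$, and by induction $\kappa_n\le\kappa\lambda^n$.

The sets $K_{r_n}$ are convex, so the maps $h_n=(\id+u_0)\circ\dots\circ(\id+u_{n-1})$ change distances by factors between $\prod_j(1-\kappa_j)>0$ and $\prod_j(1+\kappa_j)<\infty$. They converge uniformly on $K_{r-2d}\times T_{s-2\delta}$ to an even, bi-Lipschitz map $h$ with $|h-\xi|_1\le\sum\kappa_nd_n\le2\kappa d$. The limit is holomorphic in $\xi$ and along the direction $\mathbf e$.

We have $\omega\cdot\partial_\theta h_n+Dh_n\,f_n=f_0(h_n,\theta)$, and $f_n\to0$ uniformly by (\ref{step}). Passing to the limit in the integrated equation gives $\omega\cdot\partial_\theta h=f_0(h,\theta)$. Finally, $h(\xi,\theta+\sigma\mathbf e+t\omega)$ solves an analytic differential equation in $t$, with initial data analytic in $(\xi,\sigma)$. Since $\mathbf e$ and $\omega$ are independent, $h$ is real analytic in all its variables. \hfill$\square$

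\end{document}
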